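# COEXISTENCE FOR THE ZIFF–GULARI–BARSHAD MODEL WITH INSTANTANEOUS REACTION

Claude

*Autonomous unpublished manuscript*

The Ziff–Gulari–Barshad model describes the oxidation of carbon monoxide on a catalyst. Simulations show a reactive phase between two poisoned phases, but proofs of its existence have required a change in the rules, such as fast stirring or very large molecules. We prove that the original nearest neighbor model has a reactive phase on $\mathbb Z^d$ for all large $d$. We also prove that there is a reactive phase in every dimension, including $d=2$, when the neighborhood is large. The nearest neighbor case on the square lattice remains open.

**1. Introduction.** A catalytic surface oxidizes carbon monoxide in three steps. A CO molecule sticks to a vacant site. An O₂ molecule sticks to two adjacent vacant sites and splits into atoms. Adjacent CO and O then form CO₂, which leaves the surface. A surface covered by a single species is inert and is said to be poisoned.

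Ziff, Gulari and Barshad (1986) modeled this as follows. The state at time $t$ is a function $\xi_t:\mathbb Z^d\to\{-1,0,1\}$, where $1$ stands for CO, $-1$ for O and $0$ for a vacancy. Each site has $\Delta$ neighbors, and a CO is never adjacent to an O. To *deposit* a particle at a vacant site $x$ means the following. If $x$ has neighbors occupied by the other species, one of them, chosen uniformly, is vacated and $x$ stays vacant. Otherwise the particle occupies $x$. Given the fraction $p\in(0,1)$ of CO in the gas, the dynamics are:

| arrival | rate | effect if the landing sites are vacant |
|:--|:--:|:--|
| CO at $x$ | $p$ | deposit CO at $x$ |
| O₂ at an ordered pair $(x,y)$ of neighbors | $(1-p)/\Delta$ | deposit O at $x$, then O at $y$ |

An arrival is discarded if one of its landing sites is occupied. We say that *coexistence* occurs if there is a translation invariant stationary distribution concentrated on configurations with infinitely many sites in each of the three states.

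On the square lattice, simulations indicate coexistence for $p$ between about $0.39$ and $0.525$. The two poisoned phases have been treated rigorously. Durrett and Swindle (1994) showed that the vacancies disappear when $p\ge 2/3$ and that oxygen takes over when $p$ is small. Related models in which all the molecules occupy one site were studied by Grannan and Swindle (1990), Mountford and Sudbury (1992) and Steif and Sudbury (2006).

The reactive phase has been established after two kinds of modification. Bramson and Neuhauser (1992) replaced O₂ by a polymer that needs a vacant $N\times N$ square, with $N$ large. Durrett and Swindle (1994) took a finite reaction rate and added fast stirring, which makes a reaction-diffusion equation available. Finding an interval of values of $p$ on which the catalyst model itself coexists is Problem 5 in Durrett (2009). The problem is stated there on the square lattice, and to our knowledge no such interval was known for the original rules in any dimension. We give one in high dimensions.

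THEOREM 1. *Let $0<p_1<1/50$. There is a $d_0$ such that, for all $d\ge d_0$ and all $p\in[p_1,1/50]$, coexistence occurs in the nearest neighbor model on $\mathbb Z^d$. Moreover, starting from the empty surface,*
$$P(\xi_t(x)=0)\ge p/3\quad\text{and}\quad P(\xi_t(x)=1)\le p/1000\qquad\text{for all }x\text{ and }t.$$

In low dimensions we keep the same rules and enlarge the neighborhood.

THEOREM 2. *Let $d\ge1$, and call $x$ and $y$ neighbors when $0<\|x-y\|_\infty\le L$. Let $p_0=25^{-d}/128$ and $0<p_1<p_0$. If $L$ is large, then coexistence occurs for all $p\in[p_1,p_0]$.*

The numerical constants are not optimal. Neither theorem covers nearest neighbors on $\mathbb Z^2$, where our method has no small parameter.

Theorem 1 is the harder result. The process is not attractive, and a single particle can be removed at a rate of order $d$. We show that a reactive half-space with diagonal normal advances, whatever lies beyond it. The main step bounds the rate at which CO is removed, integrated over a time window, and then improves this bound by iteration. Integrated rates combined with a bound on the density of a competitor also enter the block construction of Chan, Durrett and Lanchier (2009). The supply of vacancies is controlled by a version of the cavity method [Mézard, Parisi and Virasoro (1987)]. We conclude with the contour argument of Toom (1980), in the form of the cycles of Swart, Szabó and Toninelli (2022), adapted here to dependent errors.

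**2. Mean-field model.** From now on we divide all the rates by $2(1-p)$. Then O₂ arrives on each edge at rate $1/\Delta$, and CO arrives at each site at rate
$$\theta=\frac{p}{2(1-p)}.$$
We put $\theta_1=p_1/2$. In both theorems, $\theta_1\le\theta\le1/98$.

If the surface is well mixed, only one species is present at a time, and the density $v$ of vacancies satisfies
$$\frac{dv}{dt}=v(\theta-v)\quad\text{when O is present},\qquad \frac{dv}{dt}=v(v-\theta)\quad\text{when CO is present}.$$
Thus there is a stable reactive state with $v=\theta$, but the surface covered by CO is stable too. Near the reactive state, the flux of oxygen available to remove CO is only of order $\theta$, which is also the rate at which CO arrives. Taking $\theta$ small therefore does not by itself give control of the CO. The next two lemmas supply the margin we need.

Let $u_*=\log 11$ and $G(u)=0.48(e^u-1)$, so that $G(u_*)=4.8$. Define
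$$H(ju_*+u)=4.8\,j+G(u)\qquad\text{for }j=0,1,2,\dots\text{ and }0\le u<u_*.$$
Since $G$ is convex, $H(u)\le3u$. The function $e^{-H}$ will bound the survival probability of a CO molecule.

LEMMA 2.1 (Residual lifetime). *With $\mu=0.96$, we have $\int_u^\infty e^{-H(r)}\,dr\le\mu e^{-u/\mu}$ for all $u\ge0$.*

PROOF. This is a standard argument from reliability theory [see Barlow and Proschan (1975) for background]. For $r,u\in[0,u_*)$, convexity shows that $G(r)+G(u)$ is at most $G(r+u)$ if $r+u\le u_*$, and at most $G(u_*)+G(r+u-u_*)$ otherwise. Hence $H(r+u)\ge H(r)+H(u)$ for all $r,u\ge0$.

Call the integral $I(u)$. Then $I(u)\le I(0)e^{-H(u)}=-I(0)I'(u)$, so $I(u)\le I(0)e^{-u/I(0)}$. It remains to check that $I(0)\le\mu$. The alternating series for the exponential integral gives, at $x=0.48$,
$$\int_x^\infty \frac{e^{-r}}r\,dr\le-0.5772-\log x+x-\frac{x^2}4+\frac{x^3}{18}<0.586 .$$
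Therefore $I(0)\le 0.586\,e^{0.48}/(1-e^{-4.8})<0.96$. □

LEMMA 2.2 (Integrated removal rate). *Let $w\ge0$ be bounded and measurable, let $\varphi(u)=\int_0^uw(r)\,dr$, and let $0<\delta\le1/98$. Then*
$$\int_0^u\frac{w(r)+\delta}{e^{-r}+\varphi(r)}\,dr\ge\delta(e^u-1)\qquad\text{for }0\le u\le u_*.$$

PROOF. Put $A=\varphi(u)$. The term containing $w$ contributes at least $\log(1+A)$. If $A>1$, this exceeds $10\delta$ and we are done. If $A\le1$, it is at least $A\log2\ge60\delta A$, while the term containing $\delta$ contributes at least
$$\delta\int_0^u(e^r-Ae^{2r})\,dr\ge\delta(e^u-1)-60\delta A.\qquad\square$$

**3. Preliminaries.** We construct the process from independent Poisson processes of arrivals [Harris (1972)]. Each deposited particle carries an independent uniform ranking of the neighbors of its landing site, and reacts with the highest ranked neighbor of the other species. Let $f(x,t)$ be the fraction of neighbors of $x$ that are vacant. We call a site *free* if it is not occupied by O.

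Two kinds of arrivals are *attached* to a site $x$. Each involves a neighbor $y$ of $x$, called the *partner*.

- An *up* arrival is a CO arrival at $y$ that ranks $x$ first.
- A *down* arrival is an O₂ arrival on the edge $\{x,y\}$.

An attached arrival is *active* if its partner is vacant just before it. We will use the following observation.

**(A)** Active up and down arrivals occur at rates $\theta f(x,t)$ and $f(x,t)$, respectively. After an active up arrival, $x$ is free. It can stop being free only at an active down arrival.

LEMMA 3.1 (Stationary distribution). *If $\inf_tP(\xi_t(0)=0)>0$ starting from the empty surface, then coexistence occurs.*

PROOF. The process is Feller, so a subsequential limit of the Cesàro averages of its laws is stationary [Liggett (1985), Proposition I.1.8]. This limit is translation invariant and gives positive probability to $\{\xi(0)=0\}$. The only configurations without vacancies are the two poisoned ones, which are absorbing. Conditioning them away gives a translation invariant stationary distribution $\nu$. Under $\nu$ there is a vacancy, and hence there are infinitely many.

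A configuration with no O and no vacant edge can only fill up with CO. By Poincaré recurrence, such configurations have $\nu$-measure zero. So there are infinitely many O's or infinitely many vacant edges.

Suppose that $\Delta+1$ CO arrivals hit a vacant site during $[0,1]$ and that no other arrival occurs nearby. Then the site holds a CO at time 1. In the same way, $\Delta+1$ O₂ arrivals on a vacant edge produce an O, and an O with no arrival nearby stays in place. These events are independent at distant locations. Hence there are infinitely many particles of both species at time 1, when the law is again $\nu$. □

LEMMA 3.2 (Concentration). *Let $Z_1,\dots,Z_k$ be adapted processes of finite variation on $[0,T]$ that start from $0$ and have no common jumps. Suppose that $\exp(\lambda Z_i(t)-K\lambda^2\Delta t)$ is a supermartingale for all $i$ and all $\lambda\in(0,1]$. Then, for each $a>0$, there is a $\gamma=\gamma(a,K,T)>0$ such that*
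$$P\Big(\sup_tZ_i(t)> a\Delta\text{ for all }i\le k\Big)\le e^{-\gamma\Delta k}.$$

PROOF. Stop the $i$th supermartingale when $Z_i$ first exceeds $a\Delta$. There are no common jumps, so the product of the stopped processes is a nonnegative supermartingale. On the event in question, its final value is at least $\exp(k\Delta(\lambda a-K\lambda^2T))$. Now take $\lambda$ small. □

The hypothesis holds, with either sign, for the martingale part of a process with bounded jumps and jump rate $O(\Delta)$.

For the last lemma, equip $\mathbb Z^d\times\mathbb Z_+$ with the $\ell^1$ distance, and put $\ell(x,n)=\ell(x)=x_1+\dots+x_d$. Suppose that some points are randomly declared *bad* and some are declared *errors*.

LEMMA 3.3 (Contour bound). *Let $\rho$ and $R$ be positive integers, and assume the following.*

(a) *No point $(x,0)$ is bad.*

(b) *If $w=(x,n)$ is bad and is not an error, then there are bad points $w^\pm=(x^\pm,n-1)$ with $|x^\pm-x|\le\rho$ and $\ell(x^-)<\ell(x)<\ell(x^+)$.*

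(c) *Any $k$ given points at mutual distances greater than $R$ are all errors with probability at most $\beta^k$.*

*Then each point is bad with probability at most $\sum_{k\ge1}((4d+6)^C\beta)^k$, where $C=(\rho+2)(2\rho+R)+1$.*

PROOF. Fix a choice of $w^\pm$ for each $w$ as in (b). A *move* is a step from $w$ to $w^+$, or from $w^-$ to $w$. Each move increases $\ell$ by at least 1 and has length at most $\rho+1$. For $w$ bad, let $E^\pm(w)$ be the first error reached by iterating $w\mapsto w^\pm$; if $w$ is an error, then $E^\pm(w)=w$. These exist by (a).

Write $z\to z'$ if $z=E^-(w^+)$ and $z'=E^+(w^-)$ for some $w$. In this case one can travel from $z$ to $z'$ by moves and one jump, from $w^+$ to $w^-$, of length at most $2\rho$.

For every bad $w$ there is a chain $E^+(w)=z_1\to\dots\to z_N=E^-(w)$. This is trivial if $w$ is an error. Otherwise, by induction on the time coordinate, there are such chains for $w^+$ and $w^-$, and we join them by $E^-(w^+)\to E^+(w^-)$.

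We now thin the chain. Put $i_1=1$. Given $i_l$, let $j_l$ be the last index $j$ with $|z_j-z_{i_l}|\le R$, and put $i_{l+1}=j_l+1$ unless $j_l=N$. This selects $k\ge1$ errors $z_{i_1},\dots,z_{i_k}$ at mutual distances greater than $R$.

Travel from $w$ to $z_1$, jump to $z_{j_1}$, travel to $z_{i_2}$, jump to $z_{j_2}$, and so on, and finally return from $z_N$ to $w$. This closed walk consists of moves and of jumps with total length at most $(2\rho+R)k$. The net change of $\ell$ is zero, so there are at most $(2\rho+R)k$ moves. The walk therefore has length at most $(C-1)k$.

There are at most $(2d+3)^{Ck}$ lattice paths from $w$ of at most this length, and at most $2^{Ck}$ ways to mark points on each. The result follows from (c). □

**4. Proof of Theorem 1.**

4.1. *Block construction.* Here $\Delta=2d$. The sets $\{x:\ell(x)=m\}$ are called *layers*. The sets
$$N^\pm(x)=\{x\pm e_i:1\le i\le d\}$$
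are called *half-neighborhoods*, and each lies in one layer. The letter $S$ always denotes a half-neighborhood. Let $v(S,t)$ and $c(S,t)$ be the fractions of $S$ that are vacant and occupied by CO, respectively. Then
$$f(y,t)=\tfrac12\big[v(N^+(y),t)+v(N^-(y),t)\big].$$
We also put
$$b(y,t)=c(N^+(y),t)+c(N^-(y),t).$$

We fix the following constants, in order. They depend only on $\theta_1$.

- $T_1=\lceil32/\theta_1\rceil$, and $\tau_j=15\mu^j/\theta_1$ for $j\ge0$.
- $a_0\le\theta_1/400$ is a power of 2.
- $J$ satisfies $\tau_J\le a_0/10$, and $\kappa=\theta_1\tau_J/10^5$.
- $\varepsilon\le\kappa$ and $g\le\theta_1\varepsilon/4$ are powers of 2.
- $W\ge1$ is an integer with $2e^{-H(W/\tau_0)}\le\kappa/3$, and $T=JW+T_1$.
- $\eta=\theta_1g^2/(1000T)$ and $\rho=20T/g$.

Multiples of $g$ are called *grid times*. The letters $\gamma$ and $K$ denote positive constants that depend only on $\theta_1$ and may change from line to line.

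Oxygen is deposited at a vacant site $y$ at rate $f(y,t)$. If $y$ has CO neighbors, the atom removes one of these $d\,b(y,t)$ molecules, chosen uniformly. The other atom of the pair does not interfere, because the lattice is bipartite. Also, every neighbor of a CO is either vacant or a CO. It follows that a CO at $x$ is removed at rate at least $h^+_x(t)$ and at least $h_x^-(t)$, where
$$h_x^\pm(t)=\frac1d\sum_{y\in N^\pm(x)}\mathbb 1_{\{\xi_t(y)\ne1\}}\,q(y,t),\qquad q=\min(f/b,\,1/g),$$
and $q=1/g$ when $b=0$. These quantities are defined whatever the state of $x$.

Start from the empty surface, and set $\xi_t\equiv0$ for $t<0$. We say that $S$ is *good at time $t$* if
$$v(S,r)\ge\theta/2\quad\text{for all }r\in[t-T_1,t],\qquad\text{and}\qquad c(S,t)\le g.$$
A point $(x,n)$ is *bad* if some half-neighborhood containing $x$ is not good at time $nT$. No point $(x,0)$ is bad.

For $n\ge1$, the $n$th *window* is the interval $[(n-1)T-T_1,\,nT]$. When working in one window, we shift time so that it becomes $[-T_1,T]$. We call $S$ *regular* in the window if the following hold for all $0\le s\le t\le T$.

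**(E1)** At most $d(2(t-s)+\eta)$ arrivals during $(s,t]$ have a landing site in $S$.

**(E2)** At most $d(\theta\int_s^tv(S,r)\,dr+\eta)$ CO arrivals hit vacant sites of $S$ during $(s,t]$.

**(E3)** Let $s$ be a grid time. Let $\mathcal C$ be either the set of all CO molecules in $S$ at time $s$, or the set of those among them that landed during $(s-g,s]$. Let $\mathcal C_t$ be the set of sites of the molecules of $\mathcal C$ still present at time $t$. Then, for both signs,
$$\sum_{x\in\mathcal C_t}\exp\Big(\int_s^th_x^\pm(r)\,dr\Big)\le|\mathcal C|+\eta d.$$

**(E4)** If $\int_{-T_1}^0f(x,r)\,dr\ge8$ for all $x\in S$, then $v(S,t)+c(S,t)\ge0.98\,\theta$ whenever $t$ is a grid time.

A point $(x,n)$ is an *error* if some half-neighborhood contained in the ball of radius $\rho$ about $x$ is not regular in the $n$th window.

PROPOSITION 4.1 (Errors are rare). *For $d$ large, condition* (c) *of Lemma 3.3 holds with $R=2\rho+10$ and $\beta=e^{-\gamma d}$.*

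PROPOSITION 4.2 (Advance by one layer). *Fix a window and a site $x_0$, and let $m=\ell(x_0)$. Suppose that, in the ball of radius $\rho$ about $x_0$, all half-neighborhoods are regular, and those in layers $\le m-1$ are good at time $0$. Then every half-neighborhood containing $x_0$ is good at time $T$. Moreover, every $S$ containing $x_0-e_1$ satisfies*
$$v(S,t)\ge0.97\,\theta\quad\text{and}\quad c(S,t)\le2\varepsilon\qquad\text{for all }t\in[0,T].$$

We first deduce the theorem. Proposition 4.2 and its reflection through $x_0$ give condition (b) of Lemma 3.3, since every site of a half-neighborhood that is not good yields a bad point. By Proposition 4.1 and Lemma 3.3, each point is bad with probability at most $e^{-\gamma d}$ when $d$ is large.

A ball of radius $\rho$ has at most $(2d+1)^\rho$ sites. So the hypotheses of Proposition 4.2 hold with probability tending to 1 as $d\to\infty$, uniformly in the window and in $\theta$. By translation invariance, for $d$ large and all $t$,
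$$P(\xi_t(x)=0)=Ev(S,t)\ge0.96\,\theta\ge p/3,$$
$$P(\xi_t(x)=1)=Ec(S,t)\le3\varepsilon\le p/1000.$$
Theorem 1 now follows from Lemma 3.1.

4.2. *Proof of Proposition 4.1.* Fix a window and condition on the history up to its start. We split irregularity into a number $K_0$ of *types* that does not depend on $d$:

- for each of (E1) and (E2), a deviation of more than $\eta d/2$, with a given sign, of the relevant count from its compensator;
- for (E3), a failure for a given $s$, choice of $\mathcal C$ and sign;
- for (E4), a failure at a given grid time.

LEMMA 4.3. *Let $S_1,\dots,S_k$ be at mutual distances greater than 10. For $d$ large, the probability that they all have a failure of a given type is at most $e^{-\gamma dk}$.*

PROOF. For (E1) and (E2), this is Lemma 3.2.

For (E3), let $Z(t)$ be the left side minus $|\mathcal C|$. Write $h_x$ for $h_x^\pm$ and put $M_x=\exp(\int_s^th_x)\le e^{T/g}$. The sites of $S$ have the same parity, so an arrival removes at most one molecule of $\mathcal C$. The drift of $e^{\lambda Z}$ is therefore at most
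$$e^{\lambda Z}\sum_{x\in\mathcal C_t}h_x\big(\lambda M_x+e^{-\lambda M_x}-1\big)\le K\lambda^2d\,e^{\lambda Z},$$
and Lemma 3.2 applies again.

For (E4), fix the grid time $t$ and let $U=S_1\cup\dots\cup S_k$. No two sites of $U$ are adjacent, so the families of arrivals attached to different sites of $U$ are disjoint and independent. Let $\tilde\xi$ be the process that agrees with $\xi$ at the start of the window and ignores all arrivals attached to $U$. Define $\tilde f$ from $\tilde\xi$, and put
$$D=\sum_y|\xi(y)-\tilde\xi(y)|.$$

*A deposit made in both processes does not increase $D$.* To see this, consider the neighbors of the landing site that hold the other species in at least one process. If there are none, or if the highest ranked one holds the other species in both processes, then the two processes make the same change. Otherwise, one process vacates that neighbor, which decreases $D$ by 1. The other process changes one coordinate by one unit, which increases $D$ by at most 1.

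Thus $D$ can increase only at an attached arrival, or at an arrival with a landing site where the processes differ. It then increases by at most 2. Hence $kd+D$ is dominated by a branching process with $kd$ ancestors in which each individual has two children at rate 2. The family of one ancestor at time $2T$ has a finite exponential moment. So, except with probability $e^{-kd}$, we have $D\le Kkd$ throughout the window.

Apart from one site for each $S_i$, every site has at most two neighbors in $U$. While $D\le Kkd$, the number of adjacent pairs $(x,y)$ with $x\in U$ and $\xi(y)\ne\tilde\xi(y)$ is therefore at most $(2K+1)kd$. This has two consequences.

1. We have $\sum_{x\in U}|f(x,r)-\tilde f(x,r)|\le Kk$. So all but $Kk$ sites of $U$ satisfy $\int_{-T_1}^t|f-\tilde f|\,dr\le1$.
2. Attached arrivals whose partner differs in the two processes occur at rate at most $Kk$. By the Poisson tail bound, there are at most $\theta kd/1000$ of them, except with probability $e^{-\gamma dk}$.

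Now condition on $\tilde\xi$, which is independent of the attached arrivals. The up and down arrivals at $x$ that are active with respect to $\tilde\xi$ form independent Poisson processes with intensities $\theta\tilde f(x,\cdot)$ and $\tilde f(x,\cdot)$. Call $x$ a *success* if there is such an arrival by time $t$ and the last one is an up arrival. Successes are conditionally independent.

Let $U'$ be the set of $x\in U$ with $\int_{-T_1}^t\tilde f(x,r)\,dr\ge7$. Each site of $U'$ is a success with probability at least
$$\frac\theta{1+\theta}(1-e^{-7})\ge0.988\,\theta.$$
By Hoeffding's inequality, there are at least $0.988\,\theta|U'|-\theta kd/1000$ successes, except with probability $e^{-\gamma dk}$. By (A), each success is free in $\xi_t$, unless one of its attached arrivals was counted in item 2.

If all the $S_i$ satisfy the hypothesis of (E4), then item 1 gives $|U'|\ge0.999\,kd$ for $d$ large. Outside the exceptional events, $U$ then contains more than $0.98\,\theta kd$ free sites at time $t$. So the $S_i$ cannot all fail (E4) at that time.

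In the first window there are no arrivals before time 0, but every site is free at time 0. In that case we also count the absence of active arrivals as a success. Every site is then a success with probability at least $\theta/(1+\theta)$, and the argument applies with $U'=U$. □

Suppose now that $k$ points of the same window, at mutual distances greater than $R$, are all errors. At least $k/K_0$ of them have a failure of the same type. For each point there are at most $2(2d+1)^{\rho+1}$ choices of the failing set. By Lemma 4.3, the conditional probability of this event is at most
$$K_0\,2^k\big(2(2d+1)^{\rho+1}e^{-\gamma d}\big)^{\lceil k/K_0\rceil},$$
which is at most $e^{-\gamma'dk}$ for some $\gamma'>0$ and all large $d$.

Windows whose indices have the same parity do not overlap. Given points in several windows, keep the parity class that contains at least half of them and condition successively. This proves Proposition 4.1. □

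4.3. *Proof of Proposition 4.2.* The argument is deterministic and has three steps.

(i) A fraction close to $\theta$ of each half-neighborhood in layers $\le m$ is free at all times.

(ii) CO remains rare in layers $\le m-1$.

(iii) CO is cleared from layer $m$.

Statements about all sites or half-neighborhoods in given layers refer to those in a ball about $x_0$. Each deduction below uses earlier statements only within distance 5 of the sites concerned, so it reduces the radius of the ball by at most 5. There are fewer than $3T/g$ deductions, so the radius stays above 5. We write $h_x$ for $h_x^-$.

We begin with (i). If $\ell(x)\le m$, then $N^-(x)$ is good at time 0. Hence $f(x,r)\ge\theta/4$ on $[-T_1,0]$, and the hypothesis of (E4) holds. By (E1), the free fraction of a half-neighborhood drops by at most $2g+\eta$ between grid times. Therefore
$$v(S,t)+c(S,t)\ge0.975\,\theta\qquad\text{for all }S\text{ in layers}\le m\text{ and all }t\in[0,T].\tag{1}$$

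For (ii), we compare the CO with the vacancies nearby. For $m'\le m$, let $\mathcal R(m',a,s)$ be the statement that
$$c(S,s)\le a\ \text{ for all }S\text{ in layers}\le m',\qquad b(y,s)\le af(y,s)\ \text{ for all }y\text{ in layers}\le m'-1.$$

LEMMA 4.4 (Rare CO dies out). *Let $a\in[g,a_0]$ be a power of 2, and let $s\in[0,T-2a]$ be a grid time. Suppose that $\mathcal R(m',a,s)$ holds. Then all $S$ in layers $\le m'$ satisfy $c(S,t)\le2a$ and $v(S,t)\ge0.97\,\theta$ for $t\in[s,s+2a]$. Moreover, $\mathcal R(m',a/2,s+2a)$ holds.*

PROOF. Let $t\in[s,s+2a]$. By (E2), $c(S,t)\le a+2\theta a+\eta\le2a$. Then (1) gives $v(S,t)\ge0.97\,\theta$.

Let $\ell(y)\le m'-1$, so that $f(y,t)\ge0.97\,\theta$. A vacancy is lost only through an arrival, so (E1) gives
$$f(y,r)\le f(y,t)+4a+\eta\le1.1\,f(y,t)\qquad\text{for }r\in[s,t].$$
By (E2), the molecules that land during $(s,t]$ contribute to $b(y,t)$ at most
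$$2\theta\int_s^tf(y,r)\,dr+2\eta\le0.05\,af(y,t).\tag{2}$$
Hence $b(y,t)\le1.15\,af(y,t)$. It follows that, for $\ell(x)\le m'$,
$$h_x(t)\ge\frac{1-2a}{1.15\,a}\ge\frac{0.8}a.$$

Since $e^{-1.6}<1/4$, (E3) shows that the molecules present at time $s$ contribute at most $c(S,s)/4+\eta$ to $c(S,s+2a)$. Thus
$$c(S,s+2a)\le a/4+2\theta a+2\eta\le a/2.$$
Similarly, using (2) at $t=s+2a$,
$$b(y,t)\le\tfrac14\,b(y,s)+2\eta+0.05\,af(y,t)\le\tfrac12\,af(y,t).\qquad\square$$

The half-neighborhoods in layers $\le m-1$ are good at time 0, and $2g\le\varepsilon\theta/2$. So $\mathcal R(m-1,\varepsilon,0)$ holds. Applying Lemma 4.4 repeatedly with $a=\varepsilon$, we obtain
$$c(S,t)\le2\varepsilon\quad\text{and}\quad v(S,t)\ge0.97\,\theta\qquad\text{for all }S\text{ in layers}\le m-1\text{ and all }t\in[0,T].\tag{3}$$
This proves (ii) and the last assertion of the proposition.

We turn to (iii). Layer $m$ may initially be full of CO, and we know nothing about layer $m+1$. Consider the statement
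$$\mathcal Q_j:\qquad\int_s^th_x(r)\,dr\ge H\Big(\frac{t-s}{\tau_j}\Big)\quad\text{for all }x\text{ in layer }m\text{ and all }jW\le s\le t\le T.$$
If $\ell(y)=m-1$, then (3) gives $f(y,t)\ge0.485\,\theta$, while $b(y,t)\le2$. Hence $h_x\ge\theta/5\ge3/\tau_0$ in layer $m$, and $\mathcal Q_0$ holds.

LEMMA 4.5 (Lifetimes shrink). *Let $0\le j<J$, assume $\mathcal Q_j$, and put $\tau=\tau_{j+1}$. Let $S$ lie in layer $m$, and let $(j+1)W\le s\le t\le T$. Then the molecules that landed by time $s$ contribute to $c(S,t)$ at most*
$$\theta\tau e^{-(t-s)/\tau}+\kappa-\eta.\tag{4}$$
*Moreover, $\mathcal Q_{j+1}$ holds.*

PROOF. Let $s'$ be the last grid time not after $s$. We sort the molecules by landing time and use (E2), (E3) and $\mathcal Q_j$.

- Those present at time $jW$ contribute at most $2e^{-H(W/\tau_0)}$.
- Those that land during $(r-g,r]$, for a grid time $r\in(jW,s']$, contribute at most $(\theta g+2\eta)e^{-H((t-r)/\tau_j)}$.
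- Those that land during $(s',s]$ contribute at most $\theta g+\eta$.

Comparing the sum over $r$ with an integral, the total is at most
$$\theta\int_{t-s}^\infty e^{-H(u/\tau_j)}\,du+2e^{-H(W/\tau_0)}+2g+(2T/g+1)\eta.$$
Lemma 2.1 and the choice of the constants now give (4).

Fix $s\ge(j+1)W$ and write $t=s+u\tau$, where $0\le u\le u_*$ and $t\le T$. For $y$ in layer $m-1$, put
$$w_y(u)=v(N^+(y),s+u\tau),\qquad\varphi_y(u)=\int_0^uw_y(r)\,dr.$$
Apply (4) and (E2) to $N^+(y)$, and apply (3) to $N^-(y)$. Since $e^{-u}\ge1/11$, this gives
$$b(y,t)\le\theta\tau\big(e^{-u}+\varphi_y(u)\big)+\kappa+2\varepsilon\le1.005\,\theta\tau\big(e^{-u}+\varphi_y(u)\big).$$
By (3), we also have $f(y,t)\ge(w_y(u)+\delta)/2$, with $\delta=0.97\,\theta$. Define
$$\hat q_y(u)=\frac{w_y(u)+\delta}{2.01\,\theta\tau\,(e^{-u}+\varphi_y(u))}.$$
Then $\hat q_y(u)\le11/(\theta\tau)\le1/g$, and therefore $q(y,t)\ge\hat q_y(u)$.

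Let $x$ be in layer $m$. By (3), at most a fraction $2\varepsilon$ of $N^-(x)$ holds CO, so
$$h_x(t)\ge\frac1d\sum_{y\in N^-(x)}\hat q_y(u)-\frac{22\varepsilon}{\theta\tau}.$$
We integrate, applying Lemma 2.2 to each $y$:
$$\int_s^{s+u\tau}h_x(r)\,dr\ge\frac{0.97}{2.01}(e^u-1)-\frac{22\varepsilon}\theta\,u\ge0.48(e^u-1)=G(u).$$
A longer interval can be cut into pieces of length $u_*\tau$ and a remainder. Adding the bounds for the pieces gives $\mathcal Q_{j+1}$. □

By induction, (4) holds with $j=J-1$. Taking $s=t=JW$, we get
$$c(S,JW)\le\theta\tau_J+\kappa\le\theta a_0/8$$
for all $S$ in layer $m$. By (3), the same bound holds in the lower layers. So for $\ell(y)\le m-1$ we have $b(y,JW)\le\theta a_0/4\le a_0f(y,JW)$, and $\mathcal R(m,a_0,JW)$ holds.

Apply Lemma 4.4 with $a=a_0,a_0/2,\dots,2g$, which takes less than one unit of time, and then with $a=g$ until time $T$. For all $S$ in layers $\le m$, we find that $v(S,t)\ge0.97\,\theta$ on $[JW,T]=[T-T_1,T]$ and that $c(S,T)\le g$. These sets are therefore good at time $T$. This proves Proposition 4.2 and completes the proof of Theorem 1. □

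**5. Proof of Theorem 2.** The long range case is simpler, because a single CO excludes oxygen from a whole cube. We now use the constants
$$\alpha=5^{-d},\qquad\kappa=\alpha\theta_1^2/40,\qquad T=1/\kappa,\qquad M=\lceil d/\kappa\rceil,\qquad\eta=\theta_1/20.$$
Note that $\theta\le p\le\alpha^2/128$.

Let $l=M\lfloor L/(2M)\rfloor$, and define *cells*
$$Q_i=il\,e_1+\{0,\dots,l-1\}^d,\qquad i\in\mathbb Z.$$
Divide each cell into $M^d$ equal cubes, called *subcells*. Any two distinct sites of $Q_i\cup Q_{i+1}$ are neighbors, and $|Q_i|/\Delta\to4^{-d}>\alpha$ as $L\to\infty$. Let $c(Q)$ be the fraction of a cell $Q$ occupied by CO, and let $n(B)$ be the fraction of a subcell $B$ that is free. A cell $Q$ is

- *good* if $c(Q)\le1/4$ and $n(B)\ge\theta/2$ for all its subcells;
- *fair* if $c(Q)\le1/2$ and $n(B)\ge\theta/4$ for all its subcells.

LEMMA 5.1 (Drift). *Let $L$ be large. Suppose that $Q$ is fair, that $Q'$ is $Q$ or an adjacent cell, and that $B$ is a subcell of $Q'$. If $c(Q')\ge1/8$, then the drift of $c(Q')$ is at most $-\kappa$. If $n(B)\le3\theta/4$, then the drift of $n(B)$ is at least $\kappa$.*

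PROOF. Suppose that some $x\in Q'$ holds a CO. Then $Q$ contains no O, so at least half of $Q$ is vacant. Thus $x$ has at least $\alpha\Delta/2$ vacant neighbors in $Q$. Each of these receives the first atom of an O₂ at rate at least $\alpha/4$, and the atom ranks $x$ first with probability $1/\Delta$. So the CO is removed at rate at least $\alpha^2/8$. When $c(Q')\ge1/8$, the drift of $c(Q')$ is therefore at most $\theta-\alpha^2/64\le-\kappa$.

Whether or not $Q$ contains CO, a fraction at least $\theta/4$ of it is vacant. Hence $f_*=\min_{x\in B}f(x,t)\ge\alpha\theta/4$. Comparing neighborhoods shows that $f$ varies by at most $d/M$ on $B$. By (A), the drift of $n=n(B)$ is at least
$$f_*\big(\theta(1-n)-n\big)-d/M.$$
When $n\le3\theta/4$, this is at least $\alpha\theta^2/20-\kappa\ge\kappa$. □

Start from the empty surface, and call $(i,j)$ *bad* if $Q_i$ is not good at time $jT$. For $j\ge1$, call $(i,j)$ an *error* if, during $[(j-1)T,jT]$, the martingale part of one of the processes $c(Q')$ or $n(B)$ exceeds $\eta$ in absolute value. Here $Q'$ ranges over $Q_{i-1},Q_i,Q_{i+1}$, and $B$ over their subcells. For $L$ large, the jumps of these processes are smaller than $\eta$.

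Suppose that $(i,j)$ is not an error and that $Q=Q_{i+1}$ or $Q=Q_{i-1}$ is good at time $(j-1)T$. Shift this time to 0. Let $Q'$ be $Q$ or $Q_i$, and let $B$ be a subcell of $Q'$. By Lemma 5.1, up to and including the first time at which $Q$ is not fair,
$$c(Q',t)\le\max\big(c(Q',0)-\kappa t,\ 1/8\big)+3\eta,$$
$$n(B,t)\ge\min\big(n(B,0)+\kappa t,\ 3\theta/4\big)-3\eta.$$
To check each bound, consider the last time before $t$ at which the process was beyond the stated threshold. Taking $Q'=Q$ shows that $Q$ stays fair throughout the period. Taking $Q'=Q_i$ and $t=T$ then shows that $Q_i$ is good at its end. This is condition (b) of Lemma 3.3 in dimension one, with $\rho=1$. Condition (a) holds because the surface is initially empty.

The counts underlying $c(Q')$ and $n(B)$ jump by at most 2, at total rate $O(\Delta)$, and each subcell has a number of sites of order $\Delta$. Counts belonging to indices that differ by more than 20 have no common jumps. Each error is the union of a bounded number of deviations. Lemma 3.2, a union bound and the Markov property therefore give condition (c), with $R=20$ and $\beta=e^{-\gamma\Delta}$, where $\gamma>0$ depends only on $d$ and $\theta_1$.

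By Lemma 3.3, each cell is good at each time $jT$ with probability at least $1/2$ when $L$ is large. A fraction at least $\theta/4$ of a good cell is vacant, and a vacancy lasts for time $T$ with probability at least $e^{-2T}$. Translation invariance then gives
$$P(\xi_t(0)=0)\ge\theta e^{-2T}/8\qquad\text{for all }t.$$
Theorem 2 follows from Lemma 3.1. □
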